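# On global solutions to a viscous compressible two-fluid model with pressure relaxation in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the no-slip problem for the one-velocity Baer–Nunziato system in a bounded domain of $\mathbb R^3$. Each of two barotropic fluids has its own pressure, and the volume fraction relaxes the pressure difference at a finite rate $1/\eta$. We construct global weak solutions for all initial data of finite energy. Vacuum and single-phase regions are allowed, and no relation between the densities or between the adiabatic exponents is imposed. For $\eta=2\mu+\lambda$, the value produced by fine mixing of two viscous fluids, both exponents may be any numbers larger than $4/3$. This range includes air, and the proof uses no $L^2$ bound on either density. For every other $\eta>0$ we obtain existence when both exponents are at least $9/5$. In that range we also prove that, as $\eta\to0$, the solutions converge to weak solutions of the two-fluid model with algebraic pressure closure.

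**Keywords.** Compressible two-fluid model; Baer–Nunziato system; global weak solution; large initial data; pressure relaxation limit.

## 1 Introduction

### 1.1 Background and motivation

The model of Baer and Nunziato [BN] describes two compressible fluids by their masses and by the volume fraction $\alpha\in[0,1]$ of one of them. We consider its viscous barotropic version with a common velocity:

$$
\begin{cases}
\alpha_t+u\cdot\nabla\alpha=\eta^{-1}\alpha(1-\alpha)(P_+-P_-),\\
\rho_t+\operatorname{div}(\rho u)=0,\qquad n_t+\operatorname{div}(nu)=0,\\
[(\rho+n)u]_t+\operatorname{div}[(\rho+n)u\otimes u]+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u
\end{cases}
\tag{1.1}
$$

on $\Omega\times(0,\infty)$, with

$$
(\alpha,\rho,n,(\rho+n)u)|_{t=0}=(\alpha_0,\rho_0,n_0,M_0),\qquad u|_{\partial\Omega}=0.
\tag{1.2}
$$

Here $\Omega\subset\mathbb R^3$ is a bounded domain of class $C^2$. The constants satisfy $\eta>0$, $\mu>0$ and $2\mu+3\lambda\ge0$. The true densities $\rho_\pm$ and the pressures are given by

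$$
\rho=\alpha\rho_+,\quad n=(1-\alpha)\rho_-,\quad P_+=A_+\rho_+^{\gamma},\quad P_-=A_-\rho_-^{\Gamma},\quad P=\alpha P_++(1-\alpha)P_-,
\tag{1.3}
$$

with $A_\pm>0$ and $\gamma,\Gamma>1$.

Two values of $\eta$ are distinguished. The first is $\eta=\nu:=2\mu+\lambda$. In a fine mixture both fluids see the same effective viscous flux $F=P-\nu\operatorname{div}u$, so they expand at the rates $(P_\pm-F)/\nu$. This is $(1.1)_1$ with $\eta=\nu$; see [Hi, BHu, BHi]. The second is $\eta=0$, which forces $P_+=P_-$. Then $P=P_{\rm eq}(\rho,n)$ is determined by the algebraic closure

$$
\rho\,(A_+/P_{\rm eq})^{1/\gamma}+n\,(A_-/P_{\rm eq})^{1/\Gamma}=1,\qquad P_{\rm eq}(0,0)=0.
\tag{1.4}
$$

For a single fluid in three dimensions, Lions [L] constructed global weak solutions for $\gamma\ge9/5$, where the density is square integrable. Feireisl, Novotný and Petzeltová [F, FNP] removed the need for square integrability and reached $\gamma>3/2$. The recent preprints [HPZ] and [LZ] reach $\gamma>4/3$ on the torus and $\gamma>9/8$ in $\mathbb R^3$. The large-data theory for two fluids has stayed at the first of these stages.

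- **Instantaneous closures.** For (1.4), or for $P=\rho^\gamma+n^\Gamma$, weak solutions were obtained by Vasseur, Wen and Yu [VWY] and by Novotný and Pokorný [NP] under relations between the densities or the exponents. Wen [W] removed these relations for $\gamma,\Gamma\ge9/5$. All three proofs show that the ratio of the two densities is compact, and this uses an $L^2$ bound on the densities. Whether both exponents can approach $3/2$ is asked in [W, Remark 1.3]. Lower exponents are known when inertia is neglected [BMZ], or when the pressure depends on a single conserved quantity [MMM].

- **Finite relaxation.** Novotný [N] treated a purely transported volume fraction, that is, $\eta=\infty$. For the system with relaxation, Chaudhuri, Pokorný and Zatorska [CPZ] study dissipative measure-valued solutions and weak–strong uniqueness. Burtea and Zatorska [BZ] obtain the system as a weak limit of the solutions of [W], and hence in the range of exponents of [W]. Burtea, Crin-Barat and Tan [BCT] justify the relaxation limit near equilibrium.

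Our aim is to carry the two-fluid theory past the $L^2$ threshold, to treat arbitrary relaxation rates, and to justify the limit $\eta\to0$ for large data.

### 1.2 Main result

We write

$$
\alpha_+=\alpha,\quad \alpha_-=1-\alpha,\quad m_+=\rho,\quad m_-=n,\quad R=\rho+n,\quad Q_T=\Omega\times(0,T).
$$

We always require $m_\pm=0$ where $\alpha_\pm=0$, and we put $\rho_\pm=0$ there. Let $p_+(z)=A_+z^\gamma$, $p_-(z)=A_-z^\Gamma$, $H_+=p_+/(\gamma-1)$ and $H_-=p_-/(\Gamma-1)$. Set

$$
e_\pm=\operatorname{div}u+\frac{P_\pm-P}{\eta},\qquad W=\sqrt{\alpha_+\alpha_-}\,|P_+-P_-|.
$$

Then $(1.1)_1$ reads $\partial_t\alpha_\pm+\operatorname{div}(\alpha_\pm u)=\alpha_\pm e_\pm$, and

$$
\sum_\pm\alpha_\pm e_\pm^2=|\operatorname{div}u|^2+\frac{W^2}{\eta^2},\qquad
\sum_\pm\alpha_\pm P_\pm e_\pm=P\operatorname{div}u+\frac{W^2}{\eta}.
\tag{1.5}
$$

The energy and the dissipation are

$$
E=\int_\Omega\Big(\tfrac12R|u|^2+\sum_\pm\alpha_\pm H_\pm(\rho_\pm)\Big),\qquad
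D=\int_\Omega\Big(\mu|\nabla u|^2+(\mu+\lambda)|\operatorname{div}u|^2+\frac{W^2}{\eta}\Big).
$$

The data have *finite energy* if $0\le\alpha_0\le1$, $\rho_0,n_0\ge0$, $M_0=R_0u_0$ for a measurable $u_0$, and the corresponding energy $E_0$ is finite. We denote by $\mathcal C$ the class of $b\in C^1([0,\infty))$ such that $b'$ has compact support.

**Definition 1.1** (Global weak solution). A quadruple $(\alpha,\rho,n,u)$ with $0\le\alpha\le1$ and $\rho,n\ge0$ is a global weak solution of (1.1)–(1.2) if the following hold for every $T>0$.

- We have $u\in L^2(0,T;H_0^1(\Omega))$ and $E(t)+\int_0^tD\le E_0$ for a.e. $t$.
- The momentum equation holds, with its initial datum, for test functions in $C_c^\infty(\Omega\times[0,T))$.
- The two continuity equations hold, with their initial data, for test functions in $C_c^\infty(\overline\Omega\times[0,T))$. So do the equations

$$
\partial_t\big(\alpha_\pm b(\rho_\pm)\big)+\operatorname{div}\big(\alpha_\pm b(\rho_\pm)u\big)+\alpha_\pm\big(\rho_\pm b'(\rho_\pm)-b(\rho_\pm)\big)e_\pm=0,\qquad b\in\mathcal C.
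\tag{1.6}
$$

The choice $b=1$ in (1.6) is the equation for the volume fraction.

**Theorem 1.2.** *Assume one of the following:*

*(i) $\eta=2\mu+\lambda$ and $\gamma,\Gamma>4/3$;*

*(ii) $\eta>0$ is arbitrary and $\gamma,\Gamma\ge9/5$.*

*Then (1.1)–(1.2) has a global weak solution for all data of finite energy. In case (ii), $\|\rho+n\|_{L^2(Q_T)}$ is bounded independently of $\eta$ for each $T$.*

In case (i) the set of solutions is stable even when the volume fraction oscillates.

**Theorem 1.3.** *Assume (i). Let $(\alpha_j,\rho_j,n_j,u_j)$ be global weak solutions. Suppose that $E_{0,j}\to E_0$, that $M_{0,j}\rightharpoonup M_0$ in $L^1(\Omega)$, and that*

$$
\alpha_{\pm,0,j}\,b(\rho_{\pm,0,j})\overset{*}{\rightharpoonup}\alpha_{\pm,0}\,b(\rho_{\pm,0})\quad\text{for every bounded continuous } b.
\tag{1.7}
$$

*Then a subsequence converges weakly to a global weak solution with data $(\alpha_0,\rho_0,n_0,M_0)$.*

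**Theorem 1.4.** *Let $\gamma,\Gamma\ge9/5$, fix data of finite energy, and let $\eta_j\to0$. Along a subsequence, the solutions of Theorem 1.2 (ii) satisfy*

$$
(\rho_j,n_j)\to(\rho,n)\ \text{ in }L^1(Q_T),\qquad u_j\rightharpoonup u\ \text{ in }L^2(0,T;H^1_0(\Omega))
$$

*for every $T$. The limit is a weak solution of the continuity and momentum equations in (1.1) with $P=P_{\rm eq}(\rho,n)$. It has the data $(\rho_0,n_0,M_0)$, and both densities are renormalized solutions.*

**Remark 1.5.** To our knowledge, Theorem 1.2 (i) is the first large-data existence theorem in three dimensions for two fluids with inertia and different adiabatic exponents in which both exponents may be below $9/5$. It covers any pair of monatomic or diatomic gases, as well as air together with a Tait liquid. Theorem 1.3 applies when the $\alpha_{0,j}$ are indicator functions that converge only weakly. Thus it also describes the limit of finer and finer mixtures, globally in time.

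**Remark 1.6.** The question of [W, Remark 1.3] was asked for the instantaneous closures, and we do not settle it for them. Theorem 1.2 (i) answers it, with $4/3$ in place of $3/2$, for the closure that viscosity produces. Theorem 1.4 shows that the model (1.4) studied in [W] is the limit of (1.1) throughout the range of [W]. The initial pressures there need not be in equilibrium.

The proof has three main ingredients.

- **No compactness of the composition is needed when $\eta=\nu$.** We attach a Young measure to each fluid, weighted by its volume fraction. It solves a kinetic equation in which the other fluid appears only through $F$ and $u$. We show that it is a Dirac mass, although $\alpha$, $\rho$ and $n$ may all oscillate. The argument adapts Feireisl's renormalization [F] to a pair of unknowns. It uses a variance majorant, as Yu [Y] does for one isothermal fluid. Kinetic equations for density oscillations appear in [Hi, PS].

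- **For general $\eta$ the pressure has no useful monotonicity.** We represent the mass-weighted Young measure by particle paths in an extended phase space. Two paths that meet in space coincide, and along a common path the state solves an ordinary differential equation with uniqueness. This is a qualitative counterpart of the estimates in [CDL, BJ].

- **Higher integrability below $3/2$ comes from convex test functions.** The idea is due to Serre [S]. The viscous estimate with gain $1/6$ is due to Hong, Peng and Zhu [HPZ] for one fluid on the torus. We give a short local proof, valid for any nonnegative pressure.

Section 2 collects the tools. Section 3 constructs approximate solutions without density diffusion. Section 4 contains the uniform estimates and the effective flux identity. Section 5 identifies the pressure, and Section 6 completes the proofs.

## 2 Some useful tools

Let $\mathbb T$ be a flat three-dimensional torus containing $\overline\Omega$. The letter $G$ stands for $\Omega$ or $\mathbb T$, with $H^1_0(\mathbb T)=H^1(\mathbb T)$. We abbreviate $L^p(0,T;L^q)$ to $L^pL^q$. Fix a smooth concave nondecreasing function $T_1$ with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$. Put $T_k(z)=kT_1(z/k)$.

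**Lemma 2.1** (DiPerna–Lions [DL]; see also [VWY, NP]). *Let $u\in L^2H^1_0(G)$, $U\in L^2(G\times(0,T);\mathbb R^N)$ and $h\in L^1$. Suppose that $U_t+\operatorname{div}(U\otimes u)=h$ in $G$, with initial value $U_0\in L^1$. Then the equation holds for test functions up to the boundary. If $\Theta\in C^1$ has bounded gradient, then in the same sense*

$$
\Theta(U)_t+\operatorname{div}(\Theta(U)u)+(\nabla\Theta(U)\cdot U-\Theta(U))\operatorname{div}u=\nabla\Theta(U)\cdot h,
$$

*with initial value $\Theta(U_0)$.*

The statement at the boundary follows from Hardy's inequality. We use the following consequence. Let $U=(a,w)$ with $a,w\ge0$, and suppose that $w$ and $h=(h_1,h_2)$ vanish where $a=0$. For $b\in\mathcal C$, apply the lemma to $(a+\epsilon)\,b(w/(a+\epsilon))$ and let $\epsilon\to0$. With $z=w/a$, this gives

$$
\partial_t(a\,b(z))+\operatorname{div}(a\,b(z)u)=(b(z)-zb'(z))h_1+b'(z)h_2.
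\tag{2.1}
$$

**Lemma 2.2** (Superposition principle [AC, Theorem 3.4]). *Let $f_t$ be finite nonnegative measures on $\mathbb T\times\mathbb R^k$ solving $\partial_tf+\operatorname{div}(\mathbf bf)=0$ with initial value $f_0$. Assume that $\mathbf b$ is Borel and $\int_0^T\!\int|\mathbf b|\,df_t\,dt<\infty$. Then there is a finite measure on the absolutely continuous integral curves of $\mathbf b$ whose marginal is $f_0$ at time $0$ and $f_t$ at a.e. time $t$.*

In the next two lemmas we use the variables $(t,x)\in\mathbb R^4$.

**Lemma 2.3.** *Let $f\ge0$ be integrable with compact support, and define $r>0$ by $r^{7/2}=\int f$. There is a convex function $\Phi$ on $\mathbb R^4$ such that*

$$
|\Phi_t|\le r^{1/2},\qquad|\partial_{x_i}\Phi|\le r,\qquad0\le D_x^2\Phi\le I,
$$

*and, at a.e. point of $\{f>0\}$, either $\det D^2\Phi\ge f$ or $\Delta_x\Phi\ge1$. Here $D^2\Phi$ is the Alexandrov Hessian.*

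*Proof.* The box $B=[0,r^{1/2}]\times[0,r]^3$ has volume $\int f$. By the theorems of Brenier and McCann [Mc, Theorem 4.4], there is a convex $\varphi$ on $\mathbb R^4$ with $\nabla\varphi\in B$ and $\det D^2\varphi=f$ a.e. on $\{f>0\}$. Apply the Lasry–Lions regularization [LL] in $x$:

$$
\psi(t,y)=\sup_h\big[\varphi(t,y+h)-\tfrac12|h|^2\big],\qquad
\Phi(t,x)=\inf_y\big[\psi(t,y)+\tfrac12|x-y|^2\big].
$$

Both functions are jointly convex and inherit the gradient bounds of $\varphi$, and $\Phi\ge\varphi$. Taking two Legendre transforms shows that $\frac12|x|^2-\Phi(t,\cdot)$ is the convex envelope of $\frac12|x|^2-\varphi(t,\cdot)$. In particular $D_x^2\Phi\le I$.

Take a point where $\varphi$ and $\Phi$ have second-order expansions. If $\Phi=\varphi$ there, then $D^2\Phi\ge D^2\varphi\ge0$, which gives the first alternative. If $\Phi>\varphi$, the envelope lies strictly below the function. The function grows quadratically, so the envelope is affine on a segment containing $x$ in its interior. Then $D^2_x\Phi$ has the eigenvalue $1$. $\square$

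The last lemma is a variant of the div–curl lemma.

**Lemma 2.4.** *On an open subset of $\mathbb R^4$, let $F_j\rightharpoonup F$ in $L^p_{\rm loc}$ and $g_j\overset*\rightharpoonup g$ in $L^\infty$. Suppose that $\Delta_xF_j$ is precompact in $W^{-2,r}_{\rm loc}$, where $1<r\le p<2$. Suppose also that $\partial_tg_j+\operatorname{div}_xw_j=h_j$, with $w_j,h_j$ bounded in $L^2_{\rm loc}$. Then $F_jg_j\rightharpoonup Fg$ in distributions.*

*Proof.* The hypotheses are preserved by cut-offs. We may therefore assume that $F=0$ and that all functions are supported in one compact set, and we must show that $\int F_jg_j\to0$. For $\Lambda\ge1$ let $\mathcal L=1-\partial_t^2-\Lambda^2\Delta_x$. Then

$$
\int F_jg_j=\int g_j\,\mathcal L^{-1}(1-\Lambda^2\Delta_x)F_j-\int F_j\,\partial_t^2\mathcal L^{-1}g_j .
$$

For fixed $\Lambda$ the first term tends to zero, because $(1-\Lambda^2\Delta_x)F_j\to0$ in $W^{-2,r}$.

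In the second term, $\partial_t^2\mathcal L^{-1}g_j=\partial_t\mathcal L^{-1}(h_j-\operatorname{div}w_j)$. The symbol of $\partial_t\mathcal L^{-1}\operatorname{div}$ is bounded by $\Lambda^{-1}$. The symbol of $\partial_t\mathcal L^{-1}$ is bounded by $1$ everywhere, and by $\Lambda^{-1/2}$ outside the set $\{|\tau|\le\Lambda^{1/2},\ |\xi|\le\Lambda^{-1/2}\}$. This set has measure $C\Lambda^{-1}$, and $|\widehat h_j|\le C$. Hence

$$
\|\partial_t^2\mathcal L^{-1}g_j\|_{L^2}\le C\Lambda^{-1/2}.
$$

By Mikhlin's theorem and a dilation in $x$, the same function is bounded in each $L^q$, $2\le q<\infty$, uniformly in $\Lambda$. By interpolation it tends to zero in $L^{p'}$ as $\Lambda\to\infty$, uniformly in $j$. $\square$

## 3 Existence of solutions to an approximate system

For $\delta\in[0,1]$ we replace $p_\pm(z)$ and $H_\pm(z)$ by $p_\pm(z)+\delta z^2$ and $H_\pm(z)+\delta z^2$, without changing the notation. Let $\chi=\mathbf 1_{\mathbb T\setminus\Omega}$. Let $\Pi_N$ be the projection onto the Fourier modes $k$ with $|k|_\infty\le N$. By the theorem of M. Riesz, $\Pi_N$ is bounded on $L^q(\mathbb T)$ uniformly in $N$ for $1<q<\infty$. For $\delta,\epsilon>0$ we solve on $\mathbb T$

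$$
\begin{cases}
\partial_t\alpha_\pm+\operatorname{div}(\alpha_\pm u)=\alpha_\pm e_\pm,\qquad \partial_tm_\pm+\operatorname{div}(m_\pm u)=0,\qquad v=\Pi_Nu,\\
\Pi_N\big[(Rv)_t+\operatorname{div}(Rv\otimes u)+\epsilon^{-1}\chi v\big]+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u,
\end{cases}
\tag{3.1}
$$

where $\operatorname{div}(Rv\otimes u)_i=\partial_l(Rv_iu_l)$. Only the inertia and the friction are projected. The high modes therefore satisfy

$$
u=v+\nu^{-1}(I-\Pi_N)\nabla\Delta^{-1}P,\qquad F:=P-\nu\operatorname{div}u=\Pi_NP-\nu\operatorname{div}v.
\tag{3.2}
$$

Thus the effective flux is a trigonometric polynomial, while the transport equations are exact.

### 3.1 The energy estimate

For regular solutions, (1.6) holds with $b=H_\pm$, and $zH_\pm'-H_\pm=p_\pm$. Add the two resulting equations, multiply $(3.1)_2$ by $u$, and use (1.5). We obtain

$$
\frac d{dt}\int_{\mathbb T}\Big(\tfrac12R|v|^2+\sum_\pm\alpha_\pm H_\pm(\rho_\pm)\Big)+D+\epsilon^{-1}\int_{\mathbb T}\chi|v|^2=0,
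\tag{3.3}
$$

with $D$ integrated over $\mathbb T$. The friction term controls the common mean of $u$ and $v$. Hence both are bounded in $L^2H^1(\mathbb T)$, uniformly in $N$ and in $\epsilon\le1$.

### 3.2 Global solvability

**Proposition 3.1.** *For smooth data with $0<\alpha_0<1$, $\rho_{\pm,0}>0$ and $v_0=\Pi_Nv_0$, system (3.1) has a global solution. It satisfies (1.6) and (3.3).*

*Proof.* Put $V=(\log\rho_+,\log\rho_-,\log(\alpha_+/\alpha_-))$. The system is equivalent to (3.2) together with

$$
V_t+u\cdot\nabla V=(-e_+,-e_-,e_+-e_-),\qquad e_\pm=\frac{P-F}\nu+\frac{P_\pm-P}\eta,
$$

and an ordinary differential equation for $v$. The mass matrix of the latter is invertible because $R>0$.

On bounded sets of $(V,v)$ in $W^{1,4}\times\operatorname{ran}\Pi_N$, the velocity $u$ is bounded in $W^{2,4}\subset C^1$. On such sets $u$ is also Lipschitz, with values in $W^{1,4}\subset L^\infty$, for the $L^4$ distance. The usual iteration is therefore bounded in $L^\infty W^{1,4}$ and contracts in $L^\infty L^4$ for a short time. The resulting solution can be continued as long as $(V,v)$ stays bounded in $W^{1,4}$.

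By (3.2) and (3.3), $F$ is bounded in $L^2L^\infty$. For the fluid with the larger pressure we have $P_\pm\ge P\ge0$, so

$$
(\partial_t+u\cdot\nabla)\log\rho_\pm=-e_\pm\le|F|/\nu .
$$

Since $zp_\pm'(z)\le Cp_\pm(z)$, the function $\max\{P_+,P_-\}$ stays bounded along trajectories. Hence $e_\pm\in L^2L^\infty$ and $V$ is bounded. In particular $R$ is bounded below, and then $v$ is bounded by (3.3). Finally,

$$
\|\nabla u\|_\infty\le C\log(2+\|\nabla V\|_4),\qquad
\frac d{dt}\|\nabla V\|_4\le C(1+\|\nabla u\|_\infty)(1+\|\nabla V\|_4).
$$

The first inequality is the logarithmic estimate for $\nabla^2\Delta^{-1}$. Together they exclude blow-up. $\square$

By a *penalized solution* we mean a solution on $\mathbb T$ in the sense of Definition 1.1, with the additional force $-\epsilon^{-1}\chi u$ and the additional dissipation $\epsilon^{-1}\int\chi|u|^2$.

## 4 Passing to the limit

From now on $s=\min\{\gamma,\Gamma\}>4/3$.

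### 4.1 Higher integrability

Since $\alpha_\pm p_\pm(m_\pm/\alpha_\pm)\ge p_\pm(m_\pm)$, we have

$$
P\ge cR^{s}-C,\qquad P\ge\tfrac12\delta R^2.
\tag{4.1}
$$

A small volume fraction can make $P$ large while $R$ stays bounded. The relaxation term controls this. At each point one fluid has volume fraction at least $1/2$, and so has density at most $2R$. Its pressure differs from $P$ by at most $\sqrt2\,W$. Therefore

$$
P\le C(1+R)^\beta+2W,\qquad\beta=\max\{\gamma,\Gamma,2\},\qquad\|W\|_{L^2L^2}^2\le\eta E_0.
\tag{4.2}
$$

Consider the sets $\{P>4W\}$ and $\{P\le4W\}$ separately. Then (4.2) shows that *a bound on $PR^\theta$ in $L^1$, for some $\theta>0$, gives a bound on $P$ in $L^p$ for some $p>1$.*

**Lemma 4.1.** *Let $R,P\ge0$ and $u$ satisfy the equations for the total mass and the momentum in $Q_T$. For each compact $K\subset Q_T$ and each $k\ge1$,*

$$
\int_{K\cap\{R>k\}}P\le Ck^{-1/6}.
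$$

*The constant depends only on $K$, $Q_T$, $\mu$, $\lambda$ and bounds for $\|R+R|u|^2+P\|_{L^1}$ and $\|\nabla u\|_{L^2}$.*

*Proof.* In the variables $(t,x)$, let

$$
\mathbb A=R\,(1,u)\otimes(1,u)+\operatorname{diag}(0,PI),\qquad \mathbb S=\mu\nabla u+(\mu+\lambda)\operatorname{div}u\,I .
$$

Then $\mathbb A\ge\operatorname{diag}(0,PI)$, $\det\mathbb A=RP^3$, and $\operatorname{Div}\mathbb A=(0,\operatorname{div}\mathbb S)$.

Let $\mathcal E=K\cap\{R>k\}$ and $\mathcal P=\int_{\mathcal E}P$, which we may assume positive. Apply Lemma 2.3 to $f=k^{-1}P\mathbf 1_{\mathcal E}$, so that $r^{7/2}=\mathcal P/k\le C$. In the first alternative of that lemma,

$$
\mathbb A:D^2\Phi\ge4(f\det\mathbb A)^{1/4}\ge4P.
$$

In the second, $\mathbb A:D^2\Phi\ge P\Delta_x\Phi\ge P$. Thus $\mathbb A:D^2\Phi\ge P$ a.e. on $\mathcal E$.

Let $\Phi_\kappa$ be a mollification of $\Phi$. Let $\zeta\in C_c^\infty(Q_T)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $K$. Since $0\le D_x^2\Phi_\kappa\le I$,

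$$
\int\zeta|D_x^2\Phi_\kappa|^2\le\int\zeta\Delta_x\Phi_\kappa\le Cr .
$$

Testing the equations with $\zeta\nabla_{t,x}\Phi_\kappa$ gives

$$
\int\zeta\,\mathbb A:D^2\Phi_\kappa=-\int\mathbb A\nabla_{t,x}\Phi_\kappa\cdot\nabla_{t,x}\zeta+\int\mathbb S:\nabla_x(\zeta\nabla_x\Phi_\kappa)\le Cr^{1/2}.
$$

The integrand on the left is nonnegative, and $D^2\Phi_\kappa\to D^2\Phi$ a.e. By Fatou's lemma, $\mathcal P\le C(\mathcal P/k)^{1/7}$. This is the claim. $\square$

**Lemma 4.2.** *Let $\delta>0$. Consider a solution of (3.1), with $G=\mathbb T$, or a weak solution in $G=\Omega$. Then*

$$
\int_0^T\!\!\int_GPR^{1/5}\le C .
$$

*Here $C$ depends on $T$, $G$, the viscosities, the exponents, and bounds for $E_0$ and $\|R\|_{L^\infty L^{9/5}}$. In the first case it also depends on $\epsilon$. It does not depend otherwise on $N$, $\delta$ or $\eta$.*

*Proof.* This is the argument of [L, FNP]. Let $G=\Omega$ and $b(R)=T_k((1+R)^{1/5})$. Take $\xi\in C_c^\infty(\Omega)$ with $0\le\xi\le1$ and $|\nabla\xi|\le C/\operatorname{dist}(\cdot,\partial\Omega)$. By (4.1), $R\in L^\infty L^2$, so Lemma 2.1 applies. The function $B=\xi b(R)$ solves $B_t+\operatorname{div}(Bu)=h$. Hardy's inequality gives, uniformly in $k$ and $\xi$,

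$$
\|B\|_{L^\infty L^9}+\|Bu\|_{L^2L^{18/5}}+\|h\|_{L^2L^{18/11}}\le C .
$$

Mollify this equation in $x$, and denote the mollified $B$ by $B_\kappa$. Fix $\xi_0\in C_c^\infty(\Omega)$ with integral $1$. Set $\phi=\mathcal B[B_\kappa-\xi_0\int B_\kappa]$, where $\mathcal B$ is the Bogovskii operator. It maps mean-zero test functions to test functions. It is bounded from $L^q$ to $W^{1,q}_0$, and $\mathcal B\operatorname{div}$ is bounded in $L^q$ on compactly supported fields. Hence

$$
\|\phi\|_{L^\infty W^{1,9}}+\|\phi_t\|_{L^2L^{18/5}}\le C .
$$

Test the momentum equation with $\zeta(t)\phi$, where $0\le\zeta\le1$ and $\int|\zeta'|\le2$. The energy bounds $Ru$ in $L^2L^{18/13}\cap L^\infty L^1$, $Ru\otimes u$ in $L^1L^{9/8}$, $\nabla u$ in $L^2L^2$, and $P$ in $L^\infty L^1$. So $\int\zeta PB_\kappa\le C$, and Fatou's lemma concludes the proof.

For (3.1), take $\xi=1$ and $\phi=\nabla\Delta^{-1}B_\kappa$. The inertial terms are then paired with $\Pi_N\phi$, which obeys the same bounds. $\square$

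### 4.2 The convective term and the effective viscous flux

All our limits are of one of three types.

- **(L1)** Solutions of (3.1) with $N_j\to\infty$ and fixed $\epsilon,\delta,\eta>0$. Here $G=\mathbb T$.
- **(L2)** Penalized solutions with $\epsilon_j\to0$, fixed $\delta,\eta>0$, and initial densities vanishing outside $\Omega$. Here $G=\Omega$.
- **(L3)** Weak solutions in $G=\Omega$ with $\delta_j\to0$, where $\delta_j=0$ is allowed. Either $\eta$ is fixed or $\eta_j\to0$.

In (L2) and (L3) we put $v_j=u_j$. We assume that the initial energies converge, and that the initial masses and momenta converge weakly in $L^1$. We pass to subsequences without comment. The subscript "loc" refers to compact subsets of $G\times(0,T)$.

**Proposition 4.3.** *In each case $u_j\rightharpoonup u$ in $L^2H^1$ with $u\in L^2H^1_0(G)$, and $m_{\pm,j}\rightharpoonup m_\pm$. Moreover $P_j\rightharpoonup\overline P$ in $L^p_{\rm loc}$ for some $p>1$, and the following hold.*

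*(a) The continuity equations and the momentum equation hold in the limit, with their initial data and with the pressure $\overline P$. Also $R_j|v_j|^2\rightharpoonup R|u|^2$ in distributions.*

*(b) Put $F_j=P_j-\nu\operatorname{div}u_j$ and $F=\overline P-\nu\operatorname{div}u$. Let $g_j\overset*\rightharpoonup g$ in $L^\infty$, with $\partial_tg_j+\operatorname{div}(g_ju_j)$ bounded in $L^2$. Then $g_ju_j\rightharpoonup gu$ and $g_jF_j\rightharpoonup gF$ in distributions.*

*Proof.* **Step 1: bounds.** In (L2) the friction forces $u=0$ outside $\Omega$. In (L1), Lemma 4.2 bounds $P_jR_j^{1/5}$ in $L^1$. In (L2) and (L3), Lemma 4.1 bounds $P_jR_j^\theta$ in $L^1_{\rm loc}$ for every $\theta<1/6$. By (4.1), (4.2) and $s>4/3$, there are $p>1$ and $q>3/2$ such that $P_j$ is bounded in $L^p_{\rm loc}$ and $R_j$ in $L^q_{\rm loc}$. Together with the kinetic energy, this shows that

$$
R_jv_j\ \text{ is locally bounded in }L^{2q}L^{2q/(q+1)},\qquad 2q>2,\quad \tfrac{2q}{q+1}>\tfrac65 .
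\tag{4.3}
$$

**Step 2: products.** Since $s>6/5$, the continuity equations give $m_{\pm,j}\to m_\pm$ in $C([0,T];H^{-1})$. Hence $m_{\pm,j}u_j\rightharpoonup m_\pm u$ and $R_jv_j\rightharpoonup Ru$. The same argument gives $g_ju_j\rightharpoonup gu$. In (L2) the limit masses are constant in time outside $\overline\Omega$, so they vanish there.

By (4.3), the momentum equation and the Aubin–Lions lemma, $R_jv_j\to Ru$ locally in $L^2H^{-1}$. In (L1) we apply that lemma to $\Pi_{N_j}(R_jv_j)$. The remainder tends to zero because $R_jv_j$ is bounded in $L^\infty L^{4/3}\subset L^\infty H^{-3/4}$. Therefore $R_jv_j\otimes u_j$ and $R_jv_j\otimes v_j$ converge to $Ru\otimes u$ in distributions.

All fluxes in the momentum equation are bounded in $L^2L^1$, so times near $t=0$ contribute uniformly little. This proves (a).

**Step 3: the inertia is compact.** We claim that

$$
I_j=(R_jv_j)_t+\operatorname{div}(R_jv_j\otimes u_j)
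$$

is precompact in $W^{-1,r}_{\rm loc}$ for some $r>1$. For a smooth field $w$, the continuity equation gives

$$
I_j=\operatorname{Div}_{t,x}\big[R_j(v_j-w)\otimes(1,v_j)\big]+\operatorname{div}\big[R_j(v_j-w)\otimes(u_j-v_j)\big]+R_j(w_t+u_j\cdot\nabla w).
$$

The last term is bounded in $L^r$ for $r$ near $1$, hence precompact in $W^{-1,r}$. The middle bracket occurs only in (L1). There it tends to zero in $L^r$, since $u_j-v_j\to0$ in $L^2L^5$ and $R_j(v_j-w)$ is bounded in $L^\infty L^{4/3}$.

For the first bracket, truncate and mollify $u$. This gives fields $w$ bounded in $L^2L^6$ for which $\int R|u-w|^2$ is as small as we like. By Step 2,

$$
\int\zeta R_j|v_j-w|^2\to\int\zeta R|u-w|^2
$$

for each cut-off $\zeta$. So the first bracket is small in $L^1_{\rm loc}$ for large $j$. By (4.3) it is bounded in $L^{p_1}_{\rm loc}$ for some $p_1>1$, independently of $w$. It is therefore small in $L^r_{\rm loc}$ for $r<p_1$, which proves the claim.

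**Step 4.** In (L2) and (L3), $\Delta F_j=-\operatorname{div}I_j$ in $\Omega$. In (L1),

$$
\Delta F_j=-\operatorname{div}\Pi_{N_j}(I_j+\epsilon^{-1}\chi v_j).
$$

The projections are uniformly bounded and converge strongly, so they preserve precompactness. Lemma 2.4 now gives (b). $\square$

## 5 The weak limit of the pressure

### 5.1 The case $\eta=2\mu+\lambda$

**Proposition 5.1.** *Let $\eta=\nu$ and assume (1.7). In each of (L1)–(L3), the weak limit $(\alpha,\rho,n,u)$ satisfies $\overline P=P$, the equations (1.6), and the energy inequality.*

*Proof.* Fix one of the two fluids. Write $a_j=\alpha_{\pm,j}$ and $r_j=\rho_{\pm,j}$. Let $p_j$ be its pressure law and $p$ the limit of $p_j$. Because $\eta=\nu$, its rate of expansion is

$$
e_j=\frac{p_j(r_j)-F_j}\nu,\qquad\iint a_je_j^2\le C .
$$

**Step 1: the kinetic equation.** The quantity $a_jr_j^s$ is bounded in $L^\infty L^1$. Hence there are probability measures $\sigma_{x,t}$ on $[0,\infty)$ such that

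$$
a_jb(r_j)\overset*\rightharpoonup a\langle b\rangle
$$

for every bounded continuous $b$. Here $a=\alpha_\pm$, and $\langle\cdot\rangle$ denotes integration against $\sigma_{x,t}$. With $\bar r=\langle r\rangle$ we have $m_\pm=a\bar r$. Put $e(r)=(p(r)-F)/\nu$.

By (1.6), Proposition 4.3 (b) applies to $g_j=a_jb(r_j)$ for $b\in C_c^1$. It gives

$$
a_jb(r_j)e_j\rightharpoonup a\langle be\rangle .
\tag{5.1}
$$

Let $\psi(x,t,r)$ be a finite sum of products of test functions. By (5.1) and the Cauchy–Schwarz inequality,

$$
\iint a\langle\psi e\rangle\le\liminf_j\Big(\iint a_je_j^2\Big)^{1/2}\Big(\iint a\langle\psi^2\rangle\Big)^{1/2}.
$$

Consequently, for each $t$,

$$
\int_0^t\!\!\int_Ga\langle e^2\rangle\le\liminf_j\int_0^t\!\!\int_Ga_je_j^2 .
\tag{5.2}
$$

Since $\iint a_j|e_j|\mathbf 1_{\{r_j>k\}}\le Ck^{-s/2}$, (5.1) extends to all bounded continuous $b$. Passing to the limit in (1.6), we obtain

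$$
\partial_t(a\langle b\rangle)+\operatorname{div}(a\langle b\rangle u)+a\langle(rb'-b)e\rangle=0,\qquad b\in\mathcal C .
\tag{5.3}
$$

By (1.7) the initial value is $a_0b(r_0)$, and by Lemma 2.1 the equation holds up to the boundary.

Let $\mathcal V=\langle|r-\bar r|^2\rangle$. We have

$$
|r-r'|\le C(1+|p(r)-p(r')|)=C(1+\nu|e(r)-e(r')|).
$$

Thus $\mathcal V\le C(1+\langle e^2\rangle)$, and

$$
a\mathcal V\in L^1(G\times(0,T)).
\tag{5.4}
$$

This bound on the variance takes the place of an $L^2$ bound on the density.

**Step 2: renormalization of the mean.** Put $\tau_k=\langle T_k\rangle$. The pair $(a,a\tau_k)$ is bounded and solves (5.3) with $b=1$ and $b=T_k$. For $b\in\mathcal C$, formula (2.1) gives

$$
\partial_t(ab(\tau_k))+\operatorname{div}(ab(\tau_k)u)+a\big(\tau_kb'(\tau_k)-b(\tau_k)\big)\langle e\rangle=-a\,b'(\tau_k)\langle(rT_k'-T_k)e\rangle .
$$

Let $b'$ be supported in $[0,M]$ and let $k\ge2M$. The function $rT_k'-T_k$ vanishes for $r\le k$. If $r>k$ and $\tau_k\le M$, then

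$$
|rT_k'(r)-T_k(r)|\le T_k(r)\le2|T_k(r)-\tau_k| .
$$

Since $T_k$ is $1$-Lipschitz, its variance is at most $\mathcal V$. The right-hand side of the equation is therefore bounded by

$$
C(a\mathcal V)^{1/2}\big(a\langle e^2\mathbf 1_{\{r>k\}}\rangle\big)^{1/2}.
$$

By (5.2) and (5.4), this tends to zero in $L^1$. As $\tau_k\uparrow\bar r$, we conclude that

$$
\partial_t(ab(\bar r))+\operatorname{div}(ab(\bar r)u)+a\big(\bar rb'(\bar r)-b(\bar r)\big)\langle e\rangle=0,
\tag{5.5}
$$

again with initial value $a_0b(r_0)$.

**Step 3: the measure is a Dirac mass.** Define $b_k\in\mathcal C$ by

$$
b_k(0)=0,\qquad b_k'(z)=-\int_z^\infty\frac{T_k'(y)}{y+1/k}\,dy,
$$

and put $S_k=zb_k'-b_k$. Then $b_k''\ge0$ is nondecreasing in $k$ and positive on $[0,k]$. Also $S_k(0)=0$, $0\le S_k'\le1$ and $S_k(z)\uparrow z$. The quantity

$$
\mathcal D_k(t)=\int_Ga\big(\langle b_k\rangle-b_k(\bar r)\big)\,dx
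$$

is therefore nonnegative and nondecreasing in $k$. Subtracting (5.5) from (5.3) gives, for a.e. $t$,

$$
\mathcal D_k(t)=-\int_0^t\!\!\int_Ga\big(\langle S_ke\rangle-\langle S_k\rangle\langle e\rangle\big)-\int_0^t\!\!\int_Ga\big(\langle S_k\rangle-S_k(\bar r)\big)\langle e\rangle .
$$

Both $S_k$ and $e$ are nondecreasing in $r$, so the first term is nonpositive. In the second, the integrand tends to zero pointwise. It is bounded by $a\mathcal V^{1/2}|\langle e\rangle|\in L^1$.

Thus $\limsup_k\mathcal D_k(t)\le0$, and by monotonicity every $\mathcal D_k$ vanishes. The strict Jensen inequality gives $\sigma_{x,t}=\delta_{\bar r}$ a.e. on $\{a>0\}$.

**Step 4: conclusion.** For each fluid, $\bar r=\rho_\pm$ and $\langle e\rangle=(P_\pm-F)/\nu$ where $\alpha_\pm>0$. Add the two equations (5.3) with $b=1$. Since $\alpha_++\alpha_-=1$, we find

$$
\nu\operatorname{div}u=\alpha_+P_++\alpha_-P_--F .
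$$

This says that $\overline P=P$. Then $\langle e\rangle=e_\pm$, and (5.3) is (1.6).

For $\eta=\nu$, (1.5) gives

$$
D=\int\Big(\mu|\operatorname{curl}u|^2+\nu\sum_\pm\alpha_\pm e_\pm^2\Big).
$$

This is lower semicontinuous by (5.2). The internal energy is lower semicontinuous because $(a,m)\mapsto aH_\pm(m/a)$ is convex. The kinetic energy is handled by Proposition 4.3 (a). Integrating the energy inequalities against nonnegative functions of time and passing to the limit completes the proof. $\square$

### 5.2 General relaxation rates

Write $U=(\rho,n,\alpha)$. Let $\mathcal Z$ be the set of states with $m_\pm=0$ whenever $\alpha_\pm=0$. On $\mathcal Z$ define

$$
\pi_\pm(U)=\alpha_\pm p_\pm(\rho_\pm),\qquad P(U)=\pi_++\pi_-,\qquad J(U)=\eta^{-1}(\alpha_-\pi_+-\alpha_+\pi_-).
$$

Thus $J$ is the right-hand side of $(1.1)_1$, and $|J|\le W/\eta$.

**Proposition 5.2.** *In any of (L1)–(L3), suppose that $R_j$ is bounded in $L^2L^2$ and that $U_{0,j}\to U_0$ in $L^1$. Then $(\rho_j,n_j)\to(\rho,n)$ in $L^1$.*

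*If $\eta$ is fixed, the limit satisfies $\overline P=P$, the equations (1.6), and the energy inequality. If $\eta_j\to0$, then $\overline P=P_{\rm eq}(\rho,n)$.*

*Proof.* We first take $\eta$ fixed. Let $\sigma_{x,t}$ be the Young measure of $U_j$, and let $\langle\cdot\rangle$ denote integration against it. In this proof $\bar R=\langle R\rangle$ is the weak limit of $R_j$.

**Step 1: the kinetic equation.** The functions $\pi_\pm$ are discontinuous where $\alpha_\pm=0$, but the relaxation term removes this difficulty. Suppose that a sequence of states converges to $U$ while $W$ stays bounded. We claim that $U\in\mathcal Z$ and that $\pi_\pm$ converge to $\pi_\pm(U)$.

This is clear if $0<\alpha<1$. If $\alpha_+\to0$, then $P_-$ converges and

$$
p_+(\rho)\le\pi_+\le\alpha_+P_-+(\alpha_+/\alpha_-)^{1/2}W\to0 .
\tag{5.6}
$$

The case $\alpha_-\to0$ is symmetric, and the claim follows.

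The Young measure of $(U_j,W_j,\pi_{+,j},\pi_{-,j})$ is supported, at a.e. point, on the limit points of that sequence. Hence $\sigma_{x,t}$ is carried by $\mathcal Z$. As $P_j$ and $J_j$ are locally equi-integrable, for bounded continuous $\Theta$ we get

$$
\Theta(U_j)P_j\rightharpoonup\langle\Theta P\rangle,\qquad\Theta(U_j)J_j\rightharpoonup\langle\Theta J\rangle .
$$

Put $\ell(U)=(P(U)-F)/\nu$, so that $\langle\ell\rangle=\operatorname{div}u$. By Lemma 2.1, Proposition 4.3 (b) applies to $\Theta(U_j)$ for $\Theta\in C_c^1$, and also for $\Theta=\alpha$. It gives

$$
\Theta(U_j)\operatorname{div}u_j\rightharpoonup\langle\Theta\ell\rangle .
\tag{5.7}
$$

The duality argument used for (5.2), and lower semicontinuity, show that

$$
\iint\langle\ell^2+J^2+R^2\rangle<\infty .
\tag{5.8}
$$

On $\{R>0\}$ use the coordinates $z=(y,Y,\alpha)$, where $y=\log R$ and $Y=\rho/R$. Apply Lemma 2.1 to $\Theta=Rg(z)$ with $g\in C_c^\infty(\mathbb R^3)$, and pass to the limit. This gives

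$$
\partial_t\langle Rg\rangle+\operatorname{div}(\langle Rg\rangle u)=\langle R(-\ell\,\partial_yg+J\,\partial_\alpha g)\rangle .
$$

Let $f_t$ be the image of $R\,\sigma_{x,t}(dU)\,dx$ in the variables $(x,z)$. Extend it and $u$ by zero outside $G$. Then $f_t$ solves the continuity equation with the field $(u,-\ell,0,J)$. This field is $f$-integrable by (5.8). The initial measure is $R_0(x)\,dx\,\delta_{z_0(x)}$.

**Step 2: uniqueness of paths.** By Lemma 2.2, $f_t$ is the marginal of a measure on curves $(X,y,Y,\alpha)$ solving

$$
\dot X=u(X,t),\qquad\nu\dot y=F(X,t)-P(z),\qquad\dot Y=0,\qquad\dot\alpha=J(z).
\tag{5.9}
$$

Let $\mathcal M$ be the maximal function of $|\nabla u|$ in $x$. Almost every curve has the following properties.

- We have $z(0)=z_0(X(0))$. For a.e. $t$, the state $z(t)$ lies in $\mathcal Z$ and $X(t)$ is a Lebesgue point of $u(\cdot,t)$.
- We have $\int_0^T\mathcal M(X(t),t)\,dt<\infty$. Indeed $\bar R$ and $\mathcal M$ both belong to $L^2L^2$.
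- We have $\int_0^TP(z(t))\,dt<\infty$. Indeed $y$ is bounded on each curve, and $\iint\langle R\mathbf 1_{\{R\le k\}}P\rangle\le k\iint\overline P<\infty$ for every $k$.

Take two such curves with $X(t_0)=X'(t_0)$. At Lebesgue points,

$$
|u(x,t)-u(x',t)|\le C|x-x'|\big(\mathcal M(x,t)+\mathcal M(x',t)\big).
$$

Gronwall's lemma, used forward and backward, gives $X\equiv X'$. Hence $z(0)=z'(0)$, and in particular $Y=Y'$.

If $Y=0$, then $\pi_+$ vanishes on both curves. If $Y>0$, then $\alpha(0)>0$. Since $\dot\alpha\ge-\alpha P/\eta$, the volume fraction stays bounded away from zero. The same reasoning applies to the other fluid. So for this value of $Y$, the functions $P$ and $J$ are Lipschitz in $(y,\alpha)$ on a compact rectangle containing both curves. The flux cancels when we subtract the equations (5.9):

$$
\nu\frac d{dt}(y-y')=P(z')-P(z),\qquad\frac d{dt}(\alpha-\alpha')=J(z)-J(z').
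$$

Therefore $z\equiv z'$.

It follows that, for a.e. $t$, the measure $f_t$ is concentrated on a graph over $x$. Equivalently, at a.e. point where $\bar R>0$,

$$
\sigma_{x,t}=\vartheta\,\delta_{U^*}+(\text{a measure on }\{R=0\}),\qquad0<\vartheta\le1,\qquad \bar R=\vartheta R^* .
$$

**Step 3: no vacuum is mixed in.** Integrate the equation for $y$ in (5.9) over the curves. This gives

$$
\int\langle R\log R\rangle(t)=\int R_0\log R_0-\int_0^t\!\!\int\langle R\ell\rangle .
$$

Since $\bar R\in L^2L^2$, Lemma 2.1 gives the same identity for $\bar R\log\bar R$, with $\bar R\operatorname{div}u=\bar R\langle\ell\rangle$ in the last integral. The pressure vanishes on $\{R=0\}$. Subtracting the two identities, we obtain

$$
\int\bar R\log\frac1\vartheta\,(t)=-\frac1\nu\int_0^t\!\!\int\bar R\,(1-\vartheta)P(U^*)\le0 .
$$

Hence $\vartheta=1$ a.e. on $\{\bar R>0\}$.

So $(\rho_j,n_j)$ converges in $L^1$, and $\alpha_j$ converges in measure on $\{\bar R>0\}$. On $\{\bar R=0\}$, both $P$ and $J$ vanish on the support of $\sigma_{x,t}$. Thus $\langle P\rangle$ and $\langle J\rangle$ are the values of $P$ and $J$ at the weak limit of $U_j$.

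Moreover $\ell=\operatorname{div}u$ holds $\sigma_{x,t}$-a.e. By (5.7), $\alpha_j\operatorname{div}u_j\rightharpoonup\alpha\operatorname{div}u$. This proves the equation for $\alpha$, and (1.6) follows from (2.1).

For the energy inequality, apply Fatou's lemma on $\{\bar R>0\}$ to the internal energy and to $W^2$. Both vanish for the limit on the vacuum. The remaining terms are treated as in Proposition 5.1.

**Step 4: the case $\eta_j\to0$.** By (4.2), $W_j\to0$ in $L^2$. Suppose that a sequence of states converges to $U$ while $W\to0$. If $0<\alpha<1$, then $P_+=P_-$ in the limit, so $P\to P_{\rm eq}(\rho,n)$. If $\alpha=0$, then (5.6) gives $\rho=0$ and $P\to p_-(n)=P_{\rm eq}(0,n)$. The case $\alpha=1$ is symmetric.

We can therefore repeat Steps 1–3 with $U=(\rho,n)$, $z=(y,Y)$ and $P=P_{\rm eq}$, omitting $\alpha$ and $J$. For fixed $Y\in[0,1]$, (1.4) and the implicit function theorem show that $P_{\rm eq}$ is smooth in $y$. This is all that Step 2 requires. Step 3 uses only $P_{\rm eq}\ge0$ and $P_{\rm eq}(0,0)=0$. $\square$

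## 6 The vanishing of the artificial terms and of the relaxation time

*Proof of Theorem 1.2.* For $\delta\in(0,1]$, keep $\alpha_0$ and put

$$
\rho_{\pm,0}^\delta=\min\{\rho_{\pm,0},\delta^{-1/4}\},\qquad u_0^\delta=u_0\mathbf 1_{\{|u_0|\le1/\delta\}} .
$$

Extend these functions by zero outside $\Omega$, and extend $\alpha_0$ by $1/2$. As $\delta\to0$, the masses and the momentum converge in $L^1$, and (1.7) holds. The energies, including the artificial part, converge to $E_0$.

For fixed $\delta$, approximate $(\alpha_0,\rho^\delta_{\pm,0})$ a.e. by uniformly bounded smooth functions with $0<\alpha<1$ and $\rho_\pm>0$. Take $v_0=\Pi_Nu_0^\delta$. Proposition 3.1 provides solutions of (3.1).

We now let $N\to\infty$, then $\epsilon\to0$, then $\delta\to0$. These limits are of types (L1), (L2) and (L3). Each time we use a diagonal subsequence over $T\in\mathbb N$.

In case (i), Propositions 4.3 and 5.1 apply to each limit. They give in turn a penalized solution, a weak solution in $\Omega$ with artificial pressure, and a weak solution of (1.1)–(1.2).

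In case (ii) we use Proposition 5.2 in place of Proposition 5.1, so we must bound $R_j$ in $L^2L^2$. In the first two limits this follows from the second inequality in (4.1). In the last limit, the energy bounds $R_j$ in $L^\infty L^{9/5}$. Lemma 4.2 and the first inequality in (4.1) then give

$$
\iint_{Q_T}R_j^2\le C\iint_{Q_T}\big(1+P_jR_j^{1/5}\big)\le C,
$$

with $C$ independent of $\delta_j$ and $\eta$. This bound passes to the limit. $\square$

*Proof of Theorem 1.3.* By (1.7) and the energy bound, the initial masses converge weakly in $L^1$. The sequence is of type (L3) with $\delta_j=0$, so Propositions 4.3 and 5.1 apply. $\square$

*Proof of Theorem 1.4.* The sequence is of type (L3) with $\delta_j=0$ and $\eta_j\to0$. By Theorem 1.2 (ii), $R_j$ is bounded in $L^2(Q_T)$. Propositions 4.3 and 5.2 give the stated convergence and the limit equations. The densities are renormalized solutions by Lemma 2.1. $\square$
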